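\documentclass{amsart}
\usepackage{amssymb}
\usepackage{latexsym}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\CC}{{\mathbb C}}

\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{coro}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\renewcommand\qedsymbol{$\Box$}

\newcommand{\Gm}{G_m(\Gamma)}
\newcommand{\Gammanull}{\Gamma^{(0)}}
\newcommand{\Igamma}{\mathcal{I}(\Gamma)}
\newcommand{\Cred}{C_{\rm red}^\ast}
\newcommand{\Prim}{{\rm Prim}}
\newcommand{\id}{{\rm id}}
\newcommand{\up}{{\uparrow}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}
\title[Ideal structure of groupoid algebras of inverse semigroups]{On the ideal structure of the groupoid $C^\ast$-algebra of an inverse semigroup}
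\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lenz assigned a groupoid $\Gm$ to an inverse semigroup $\Gamma$. For essentially principal $\Gm$ he stated that the ideals of $\Cred(\Gm)$ correspond to certain order ideals of $\Gammanull$. This requires inner exactness. We determine what holds under the original hypotheses, for countable $\Gamma$.

The primitive ideal space $X$ of $\Cred(\Gm)$ carries a continuous retraction $e$ with $e(x)\in\overline{\{x\}}$, whose image is dense and has a basis of compact open sets. The order ideals correspond to the open subsets of this image.

There is no other restriction. Every such retraction of a second countable, locally compact, sober space comes from an inverse semigroup, even from one with principal groupoid. In particular, the lattice of order ideals forces the correspondence to be bijective if and only if it is Boolean. We also express essential principality of $\Gm$ in terms of $\Gamma$.
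\end{abstract}

\maketitle

\section{Introduction}\label{Introduction}

This article studies how far the order structure of an inverse semigroup governs the ideal structure of the associated $C^\ast$-algebra.

Our starting point is work of Lenz \cite{Len}. He constructs a groupoid $\Gm$ from an inverse semigroup $\Gamma$. Under a condition called (LC), he identifies its open invariant sets with a lattice $\Igamma$ of order ideals of $\Gammanull$. This gives an embedding $J$ of $\Igamma$ into the lattice of ideals of $\Cred(\Gm)$. Theorem 4 (a) of \cite{Len} states that $J$ is bijective if $\Gm$ is essentially principal, and part (b) deduces a criterion for simplicity. The problem of expressing essential principality in terms of $\Gamma$ is left open there.

The proof of (a) quotes a result of Renault \cite{Ren} whose formulation omits a hypothesis (see \cite{CN}). By work of B\"onicke and Li \cite{BL}, the map $J$ of an essentially principal groupoid is onto if and only if the groupoid is inner exact. Groupoids which are not inner exact were found by Higson, Lafforgue and Skandalis \cite{HLS}. Principal examples appear in work of Alekseev and Finn-Sell \cite{AFS}. Subsequent descriptions of ideal lattices, such as that of Brix, Carlsen and Sims \cite{BCS}, therefore assume inner exactness. Without it one can still trap an ideal between two ideals attached to an open invariant set, as Wang and Zhang \cite{WZ} do for uniform Roe algebras. To our knowledge, it has not been determined which lattices can arise.

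\medskip

Our aim is to answer this question completely for countable $\Gamma$. Let $X$ be a second countable, locally compact, sober space and $e:X\to X$ a continuous map. We call the pair $(X,e)$ \emph{admissible} if
\begin{itemize}
\item $e\circ e=e$, and $e(x)\in\overline{\{x\}}$ for every $x\in X$,
\item the subspace $Q=e(X)$ is dense and has a basis of compact open sets.
\end{itemize}
Under the hypotheses of Lenz, $X=\Prim(\Cred(\Gm))$ is part of an admissible pair, and $J$ is the map $O\mapsto e^{-1}(O)$ from open subsets of $Q$ to open subsets of $X$ (Theorem \ref{necessary}). Our main result is the converse: \emph{every admissible pair arises in this way, even with $\Gm$ principal} (Theorem \ref{main}). The inner exact case is the case $e=\id$.

Thus Theorem \ref{necessary} is the strongest statement on $J$ which is true under the original hypotheses. For instance, $\Igamma$ may have three elements while the non-trivial ideals of $\Cred(\Gm)$ form the ideal lattice of any given separable $C^\ast$-algebra (Corollary \ref{three}). The lattices $\Igamma$ which guarantee that $J$ is onto are exactly the Boolean ones (Corollary \ref{boolean}). This includes the simplicity criterion of Lenz. We also give a condition on $\Gamma$ which is equivalent to essential principality (Proposition \ref{conditionA}).

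Let us indicate the method and its sources. We first build a groupoid with a prescribed family of non-regular representations. They are detected by a Kazhdan type projection as in \cite{HLS}, on a tower of finite actions as in \cite{AFS}. The strong convergence theorem of Bordenave and Collins \cite{BC} ensures that no further ones occur. We then remove the unwanted ideals by passing to a Toeplitz algebra in the sense of Pimsner \cite{Pim}. The idea of prescribing ideals through a bimodule of infinite multiplicity and a pseudo-open map from a Hausdorff space is due to Harnisch and Kirchberg \cite{HK}. Here it has to be carried out on a totally disconnected unit space, although $X$ may be connected, and it has to keep track of $e$.

\medskip

Section \ref{Preliminaries} fixes notation and states the results we quote. Section \ref{retraction} contains Theorem \ref{necessary}. Sections \ref{covers} and \ref{basic} provide a topological and an algebraic tool. In Sections \ref{groupoidH} and \ref{idealsH} we construct an auxiliary groupoid and study its ideals. Theorem \ref{main} is proven in Section \ref{invariant}, and applications follow in Section \ref{applications}.

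\section{Preliminaries}\label{Preliminaries}

Here we collect what we need on groupoids, inverse semigroups and sober spaces. Ideals of $C^\ast$-algebras are closed and two-sided. Compact sets need not be Hausdorff. Results of \cite{Len} are numbered as in the arXiv version.

\medskip

An \emph{ample} groupoid is for us a second countable Hausdorff \'etale groupoid $G$ with a basis of compact open bisections. Let $W$ be its unit space, $\lambda_w$ the regular representation at $w\in W$, and $E:\Cred(G)\to C_0(W)$ the faithful conditional expectation. For an open invariant $U\subset W$, let $I(U)=\Cred(G_U)$ be the ideal generated by $C_0(U)$. For an ideal $K$, define the open invariant set $U(K)$ and the ideal $\kappa(K)$ by
$$K\cap C_0(W)=C_0(U(K)),\qquad \kappa(K)=I(U(K)).$$
We have $U(I(U))=U$. The groupoid is \emph{inner exact} if $I(U)=\bigcap_{w\notin U}\ker\lambda_w$ for all $U$. As free groups are exact, their transformation groupoids are inner exact (see \cite{BCS}). The groupoid is \emph{essentially principal} if the units with trivial isotropy are dense in each closed invariant set.

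\medskip

Let $\Gamma$ be a countable inverse semigroup with zero, with idempotents $\Gammanull$ and natural order $\prec$. The elements of $\Gm$ can be viewed as the ultrafilters of $\Gamma$, and $V_\gamma$ is the set of those containing $\gamma$. Condition (LC) asks that any two elements of $\Gamma$ have a meet and that $\Gm^{(0)}$ is closed in the unit space of the universal groupoid. In that case $\Gm$ is ample, the $V_\gamma$ form a basis of compact open bisections, $V_{\gamma\gamma'}=V_\gamma V_{\gamma'}$, and $V_\gamma\neq\emptyset$ for $\gamma\neq0$ \cite[Section 6]{Len}.

The lattice $\Igamma$ consists of the non-empty order ideals $I\subset\Gammanull$ which are invariant under conjugation and contain $p$ whenever there are $p_1,\ldots,p_n\in I$ such that each $0\neq q\prec p$ satisfies $qp_j\neq0$ for some $j$. By \cite[Lemma 7.7]{Len}, the map $I\mapsto\bigcup_{p\in I}V_p$ is an isomorphism onto the lattice of open invariant sets. Its composition with $U\mapsto I(U)$ is the map $J$.

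\begin{prop}\label{concrete}
Let $\Gamma$ be a countable inverse semigroup of partial bijections of a set $S$. Assume that the domains of its idempotents form a ring of sets $\cR$ which contains the fixed point set of each $\gamma\in\Gamma$. Then $\Gamma$ satisfies (LC), $\Gm$ is the groupoid of germs of $\Gamma$ at the ultrafilters of $\cR$, and $\Cred(\Gm)$ is the closed linear span of $\Gamma$ acting on $\ell^2(S)$.
\end{prop}
{\it Proof.} The restriction of $\gamma$ to the fixed point set of $\gamma^{-1}\gamma'$ is the meet of $\gamma$ and $\gamma'$. Relative complements give the trapping condition of \cite[Proposition 6.6]{Len}, so (LC) holds. The units of $\Gm$ are the ultrafilters $u$ of $\cR$. Each element with source $u$ has the form $\gamma u$, and $\gamma u=\gamma'u$ if and only if $\gamma$ and $\gamma'$ agree on a member of $u$.

For the ultrafilter of all sets containing a point $s$, this just means $\gamma(s)=\gamma'(s)$. Hence $\ell^2(\Gamma s)$ carries the regular representation at this unit. These units are dense and $E$ is faithful, so the sum of these representations is faithful. \hfill\qedsymbol

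\medskip

Following Kirchberg, we call a second countable, locally compact, sober $T_0$-space a \emph{Dini space}. Primitive ideal spaces of separable $C^\ast$-algebras are Dini spaces, and so are retracts of Dini spaces. We write $x\leq y$ if $x\in\overline{\{y\}}$, and $\up A$ for the set of points lying above a point of $A$. Continuous maps preserve $\leq$. A set $A$ is \emph{saturated} if $A=\up A$; open sets are saturated. We use two standard facts on sober spaces \cite{Gie}.
\begin{itemize}
\item[(S1)] A map between lattices of open sets which preserves arbitrary unions and finite intersections is induced by a unique continuous map.
\item[(S2)] The intersection of a decreasing sequence of compact saturated sets is compact, and an open set containing it contains one of these sets.
\end{itemize}
\emph{Zero-dimensional} spaces are assumed to be separable and metrizable. Each open cover of such a space is refined by a partition into clopen sets.

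\medskip

Finally, we quote three theorems. In the first two, the free group $\Lambda$ on two generators acts on $\{1,\ldots,N\}$ by two independent, uniformly distributed permutations, and $N\to\infty$.
\begin{itemize}
\item[(BC)] For $a\in\CC\Lambda$, the norm of $a$ on the functions with sum zero converges in probability to the norm of $a$ in $\Cred(\Lambda)$ \cite{BC}.
\item[(N)] For $1\neq g\in\Lambda$, the probability that $g$ has no fixed point has a positive limit. Indeed, the limit law of the number of fixed points is the same as for a suitable power of a generator \cite{Nic}.
\item[(FR)] Let $(\psi,\rho)$ be a Toeplitz representation on $\cH$ of a direct sum $\bigoplus_k M_k$ of Hilbert bimodules over a $C^\ast$-algebra $A$. If $A$ acts faithfully on $(\sum_{k\in F}\psi(M_k)\cH)^\perp$ for each finite set $F$, then the associated representation of the Toeplitz algebra is faithful \cite[Theorem 3.1]{FR}.
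\end{itemize}

\section{The retraction $e$}\label{retraction}

In this section we describe essential principality in terms of $\Gamma$ and show that it leads to an admissible pair.

\medskip

For $\gamma\in\Gamma$, let $D_\gamma$ be the set of idempotents $q\prec\gamma^{-1}\gamma$ with $q\prec\gamma$ or $q\gamma q=0$.

\begin{definition}
The inverse semigroup $\Gamma$ satisfies condition (A) if, for each $\gamma\in\Gamma$, every $I\in\Igamma$ containing $D_\gamma$ contains $\gamma^{-1}\gamma$.
\end{definition}

\begin{prop}\label{conditionA}
Let $\Gamma$ be countable and satisfy (LC). Then $\Gm$ is essentially principal if and only if $\Gamma$ satisfies (A).
\end{prop}
{\it Proof.} Let $N_\gamma$ be the set of sources of the non-trivial isotropy elements in $V_\gamma$. Let $g\in V_\gamma$ have source $w$. Then $g$ is a unit if and only if $w\in V_q$ for an idempotent $q\prec\gamma$. Its range differs from $w$ if and only if $V_qV_\gamma V_q=\emptyset$ for some $V_q\ni w$. Thus
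$$N_\gamma=V_{\gamma^{-1}\gamma}\setminus\bigcup_{q\in D_\gamma}V_q ,$$
and this set is closed. So (A) says that a closed invariant set $F$ with $F\cap V_{\gamma^{-1}\gamma}\subset N_\gamma$ misses $V_{\gamma^{-1}\gamma}$. As $N_{\gamma p}=N_\gamma\cap V_p$ for $p\in\Gammanull$, this holds for all $\gamma$ if and only if each $N_\gamma\cap F$ has empty interior in $F$. Baire's theorem finishes the proof. \hfill\qedsymbol

\begin{remark}{\rm Condition (A) is a residual form of a condition of Exel and Pardo \cite{EP}. A different criterion, valid under additional assumptions on $\Gamma$, was given by LaLonde, Milan and Scott \cite{LMS}.}
\end{remark}

The next lemma is the part of Renault's argument \cite{Ren} which does not need exactness.

\begin{lemma}\label{support}
Let $G$ be ample and essentially principal. Then $U(K)=\{w:\lambda_w(K)\neq0\}$ for every ideal $K$ of $\Cred(G)$.
\end{lemma}
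{\it Proof.} The inclusion $\subset$ is clear. Suppose $\lambda_w(K)\neq0$ for some $w\notin U(K)$. Then $E(a)(w)\neq0$ for some $a\in K$. By continuity of $E(a)$ we may assume that $w$ has trivial isotropy. For $b\in C_c(G)$ we then have $1_Ab1_A=1_AE(b)$ for all small compact open neighbourhoods $A$ of $w$. Hence $\|1_Aa1_A-E(a)(w)1_A\|\to0$ as $A$ shrinks. This gives $1_A\in K$ for small $A$, a contradiction. \hfill\qedsymbol

\begin{theorem}\label{necessary}
Let $\Gamma$ be countable and satisfy (LC) and (A). Identify the ideals of $\Cred(\Gm)$ with the open subsets of $X=\Prim(\Cred(\Gm))$.\\
(a) There is a unique continuous $e:X\to X$ with $\kappa(O)=e^{-1}(O)$ for all open $O$. The pair $(X,e)$ is admissible.\\
(b) The lattice $\Igamma$ is isomorphic to the lattice of open subsets of $Q=e(X)$ in such a way that $J$ becomes the map $O\mapsto e^{-1}(O)$. In particular, $J$ is onto if and only if $e=\id$.
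\end{theorem}
{\it Proof.} The map $K\mapsto U(K)$ preserves finite meets by definition, and arbitrary joins by Lemma \ref{support}. The map $U\mapsto I(U)$ preserves arbitrary joins by definition, and finite meets as $I(U)I(U')\subset I(U\cap U')$. So (S1) yields $e$.

From $\kappa\circ\kappa=\kappa$ we get $e\circ e=e$, and from $\kappa(K)\subset K$ we get $e(x)\leq x$. By Lemma \ref{support}, $K\neq0$ implies $\kappa(K)\neq0$. Hence $Q$ is dense. The range of $J$ is the range of $\kappa$, and $O\mapsto e^{-1}(O)$ identifies it with the lattice of open subsets of $Q$. Finally, each open invariant set is a union of invariant hulls of compact open sets, and these hulls are compact elements of the lattice. So $Q$ has a basis of compact open sets. \hfill\qedsymbol

\medskip

We call $(X,e)$ the \emph{pair associated to} $\Gamma$.

\section{Covers of Dini spaces}\label{covers}

Here we replace a Dini space by a Hausdorff space with a lifting property. The notion is a variant of the pseudo-open maps of \cite{HK}. The gauges in the proof are a logarithmic form of Kirchberg's Dini functions \cite{Kir}.

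\begin{definition}
A continuous map $\pi:P\to X$ from a second countable, locally compact Hausdorff space is a cover if the following holds.
\begin{itemize}
\item[(C1)] If $O\subset X$ is open and $x\in O$, there is $p\in P$ with $\pi(p)\in O$ and $\pi(p)\leq x$.
\item[(C2)] If $N\subset P$ is open, so is $\up\pi(N)$. For each continuous $g:Y\to\up\pi(N)$ with $Y$ zero-dimensional, there is a continuous $h:Y\to N$ with $\pi\circ h\leq g$.
\end{itemize}
\end{definition}

\begin{lemma}\label{cover}
Every Dini space $X$ has a cover $\pi:P\to X$ which factors continuously through a zero-dimensional space. If $X$ has a basis of compact open sets, $P$ can be chosen zero-dimensional.
\end{lemma}
{\it Proof.} Fix a basis $(O_i)_{i\geq1}$ of $X$. Call $d:X\to[0,\infty]$ a \emph{gauge} if $\{d<b\}$ is open and $\{d\leq b\}$ is compact for each real $b$. If $O$ is open and $x\in O$, some gauge vanishes near $x$ and is infinite outside $O$. Indeed, local compactness gives compact saturated neighbourhoods $L_r\subset O$ of $x$, for rational $r\geq0$, with $L_r$ in the interior of $L_{r'}$ for $r<r'$. By (S2), $d(y)=\inf\{r:y\in L_r\}$ is a gauge.

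\smallskip

{\it Step 1: A forest.} Each vertex $v$ will carry a gauge $d_v$, a point $x_v$ and an open neighbourhood $B_v$ of $x_v$ on which $d_v=0$. Choose countably many roots, of level $0$, such that each $O_i$ is covered by the sets $B_v$ of the roots with $\{d_v<\infty\}\subset O_i$.

Let $v$ have level $n$. For each $x$ with $d_v(x)<\infty$ choose a gauge $d$ vanishing on an open set $B\ni x$, such that $\{d<\infty\}$ lies in $\{d_v<d_v(x)+2^{-n}\}$ and in each $O_i\ni x$ with $i\leq n+1$. For $j=0,1,\ldots$, cover the compact set $\{j2^{-n}\leq d_v\leq(j+1)2^{-n}\}$ by finitely many such $B$, with $x$ in that set. The selected triples $(d,x,B)$ are the children $w$ of $v$. The \emph{cost} of $w$ is $c_w=d_v(x_w)+2^{-n}$. Then:
\begin{itemize}
\item[(1)] $d_v\leq c_w+d_w$ for each child $w$.
\item[(2)] If $d_v(y)<\infty$, some child $w$ has $y\in B_w$ and $c_w\leq d_v(y)+2^{1-n}$.
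\item[(3)] Only finitely many children have cost below a given bound.
\end{itemize}
For a path $z=(v_0,v_1,\ldots)$ starting at a root, put $c_m(z)=\sum_{n>m}c_{v_n}$. Let $Z$ be the set of paths with $c_0(z)<\infty$. It is zero-dimensional in the product topology.

\smallskip

{\it Step 2: The map $\pi$.} For $z\in Z$ the sets $K_m=\{d_{v_m}\leq c_m(z)\}$ are compact and saturated. They decrease by (1), and $x_{v_m}\in K_m$. By (S2), $K=\bigcap K_m$ is compact and non-empty.

In each open cover of $K$, some member contains $\{d_{v_m}<\infty\}$ for some $m$, and hence contains $K$. To see this we may assume that the cover consists of finitely many $O_i$. For large $m$ these cover $K_m$. One of them contains $x_{v_m}$, and therefore $\{d_{v_m}<\infty\}$.

It follows that the sets $X\setminus\overline{\{y\}}$, $y\in K$, do not cover $K$. So $K$ has a least element $\pi(z)$. An open set containing $\pi(z)$ contains $K$, hence some $\{d_{v_m}<\infty\}$, hence $\pi(z')$ for all $z'$ through $v_m$. Thus $\pi:Z\to X$ is continuous. Note that $\pi(z)\leq y$ if $y\in B_{v_m}$ for all large $m$.

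\smallskip

{\it Step 3: Lifting.} Let $v$ have level $m$, and let $g:Y\to\{d_v<b\}$ be continuous with $Y$ zero-dimensional. Using (2) and clopen partitions, choose successive descendants $v_{m+1}(y),v_{m+2}(y),\ldots$ of $v$, locally constant in $y$, with $g(y)\in B_{v_n(y)}$. We can arrange that $v_{m+1}(y)$ costs at most $b+2^{1-m}$, and that $v_{n+1}(y)$ costs at most $2^{1-n}$ for $n>m$. This gives a continuous $h:Y\to Z$, whose values pass through $v$, with
\begin{equation}\label{lift}
c_m(h(y))\leq b+2^{2-m},\qquad \pi(h(y))\leq g(y).
\end{equation}

\smallskip

{\it Step 4: The space $P$.} Let $P=\{(z,t)\in Z\times\RR:c_0(z)\leq t\}$ and $\pi(z,t)=\pi(z)$. The pairs with a given root and with $t\leq b$ form a compact set, by (3) and lower semicontinuity of $c_0$ on the space of all paths. So $P$ is locally compact. Step 3, applied to a root and a one-point space, gives (C1).

Let $N$ be open and $(z,t)\in N$. Choose $\varepsilon>0$ and $m$ with $2^{3-m}\leq\varepsilon$ such that $N$ contains each $(z',t+\varepsilon)\in P$ with $z'$ through $v_m$. Put $b=c_m(z)+2^{-m}$. Then $O=\{d_{v_m}<b\}$ is an open neighbourhood of $\pi(z)$. By \eqref{lift}, each continuous $g:Y\to O$ has the lift $y\mapsto(h(y),t+\varepsilon)\in N$. In particular $O\subset\up\pi(N)$. So $\up\pi(N)$ is the union of such sets $O$, and a clopen partition of $Y$ gives (C2).

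If $X$ has a basis of compact open sets, use only gauges with values $0$ and $\infty$. Then each vertex has finitely many children and $P=Z\times[2,\infty)$. So $Z\to X$ is itself a cover. \hfill\qedsymbol

\section{The basic construction}\label{basic}

In this section we enlarge a groupoid in such a way that only a prescribed part of its ideals survives. The inverse semigroup we use is modelled on the inverse semigroup of a graph.

\medskip

Let $H$ be a principal ample groupoid with unit space $W$. We view $H$ as an equivalence relation and its open bisections as partial homeomorphisms of $W$. The algebra $B=\Cred(H)$ acts faithfully on $\ell^2(W)$.

\begin{definition}
An edge $k$ consists of an open set $W_k\subset W$, a continuous map $h_k:W_k\to W$, and an action of $H$ on $W_k$ with anchor map $h_k$, such that $(g,w)\mapsto(g\cdot w,w)$ is a continuous map into $H$.
\end{definition}

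An open bisection $U$ acts on $W_k$ by an open bisection $\varphi_k(U)$ with source $h_k^{-1}(s(U))$. The map $\varphi_k$ is multiplicative, and $h_k\circ\varphi_k(U)=U\circ h_k$. As $H$ is principal, $h_k$ maps each orbit of the action bijectively onto an orbit of $H$. Hence $\varphi_k$ extends to a representation of $B$ on $\ell^2(W_k)\subset\ell^2(W)$, which is $\lambda_{h_k(w)}$ on the orbit of $w$.

The operators $\varphi_k(b)$ map the closed right ideal $M_k=\overline{C_0(W_k)B}$ into itself. So $M_k$ is a Hilbert bimodule over $B$ with inner product $a^\ast a'$. Given a family of edges, we call an ideal $K$ of $B$ \emph{invariant} if $\varphi_k(K)M_k\subset K$ for all $k$. Since $\varphi_k(1_A)=1_{h_k^{-1}(A)}$, an invariant ideal satisfies
\begin{equation}\label{forward}
h_k^{-1}(U(K))\subset U(K).
\end{equation}
It follows that $\kappa(K)$ is invariant as well.

\begin{lemma}\label{glue}
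Let countably many edges be given. Then there is a countable inverse semigroup $\Gamma$ satisfying (LC), with $\Gm$ principal, and an order isomorphism from the invariant ideals of $B$ onto all ideals of $\Cred(\Gm)$ which commutes with $\kappa$.
\end{lemma}
{\it Proof. Step 1: A reduction.} We use the familiar device of twisting by an odometer. Let $\ZZ_2$ be the space of $2$-adic integers. Replace $H$ by $H\times\ZZ_2$ and $h_k$ by $(w,y)\mapsto(h_k(w),y+1)$, with the action leaving $y$ fixed. Add countably infinitely many \emph{shift edges}, obtained in the same way from the identity of $H$.

A closed subset of $\Prim(B)\times\ZZ_2$ which is mapped into itself by $y\mapsto y+1$ is a product with $\ZZ_2$. So the new invariant ideals are the $K\otimes C(\ZZ_2)$ with $K$ invariant, and this correspondence commutes with $\kappa$. We may therefore assume:
\begin{itemize}
\item[(i)] There is an $H$-invariant map $\delta:W\to\ZZ_2$ with $\delta\circ h_k=\delta+1$ for all $k$.
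\item[(ii)] For infinitely many edges $j$, the shift edges, $W_j=W$ and $\varphi_j$ is an automorphism of $B$ which maps each invariant ideal onto itself.
\end{itemize}

\smallskip

{\it Step 2: The semigroup.} A word $\mu=k_1\ldots k_n$ defines an edge with $h_\mu=h_{k_1}\circ\cdots\circ h_{k_n}$ on its natural domain $W_\mu$, and $\varphi_\mu=\varphi_{k_n}\circ\cdots\circ\varphi_{k_1}$ on bisections. The empty word gives the identity. Let $S=\{(\mu,w):w\in W_\mu\}$. For a compact open bisection $U$ with $r(U)\subset W_\mu$ and $s(U)\subset W_\nu$, define a partial bijection of $S$ by
$$[\mu,U,\nu]:(\nu\xi,w)\mapsto(\mu\xi,\varphi_\xi(U)w),\qquad h_\xi(w)\in s(U).$$
Its inverse is $[\nu,U^{-1},\mu]$, and
$$[\mu,U,\nu]\,[\nu\xi,U',\nu']=[\mu\xi,\varphi_\xi(U)U',\nu'].$$
A product is empty if neither of the two middle words extends the other. So these maps form an inverse semigroup. Let $Z(\mu,A)$ be the domain of $[\mu,A,\mu]$, for compact open $A\subset W_\mu$, and let $\cR$ be the ring generated by these sets.

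Let $\Gamma$ consist of the identity maps of the members of $\cR$ and the restrictions of the $[\mu,U,\nu]$ to members of $\cR$. The fixed point set of $[\mu,U,\nu]$ is empty for $\mu\neq\nu$, and is $Z(\mu,U\cap W)$ for $\mu=\nu$. By Proposition \ref{concrete}, $\Gamma$ satisfies (LC), and $\cT=\Cred(\Gm)$ is the closed span of the $[\mu,U,\nu]$ on $\ell^2(S)$.

\smallskip

{\it Step 3: Principality.} An ultrafilter $u$ containing some $Z(\mu,A)$ determines a unique point $w_\mu$ with $Z(\mu,A')\in u$ for all small compact open neighbourhoods $A'$ of $w_\mu$. Suppose that $\gamma=[\mu,U,\nu]$ fixes $u$. Then $w_\mu=Uw_\nu$. One of the two words extends the other, say $\mu=\nu\xi$, and then $w_\nu=h_\xi(w_\mu)$. By (i), $\xi$ is empty. So $U$ fixes $w_\nu$. As $H$ is principal, $U$ is the identity near $w_\nu$, and the germ of $\gamma$ at $u$ is a unit.

\smallskip

{\it Step 4: Ideals.} Embed $B$ in $\cT$ by $\bigoplus_\mu\varphi_\mu$, so that $1_U$ becomes $[\emptyset,U,\emptyset]$. Let $t_k$ be the partial isometry given by $(\mu,w)\mapsto(k\mu,w)$, and put $\psi_k(a)=t_ka$ for $a\in M_k$. Thus $\psi_k(1_U)=[k,U,\emptyset]$. These elements and $B$ generate $\cT$. The $\psi_k$ have mutually orthogonal ranges, and
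$$\psi_k(a)^\ast\psi_k(a')=a^\ast a',\qquad b\,\psi_k(a)=\psi_k(\varphi_k(b)a).$$

Let $L$ be an ideal of $\cT$ and $K=L\cap B$. The relations show that $K$ is invariant. The images of the $M_k$ in $B/K$ are therefore Hilbert bimodules over $B/K$. Let $\cT_K$ be the Toeplitz algebra of their direct sum, and let $\langle K\rangle$ be the ideal of $\cT$ generated by $K$. We obtain surjections
$$\cT_K\longrightarrow\cT/\langle K\rangle\longrightarrow\cT/L .$$
Represent $\cT/L$ faithfully. If $j$ is a shift edge and $b\,\psi_j(M_j)\subset L$, then $\varphi_j(b)\in K$, and so $b\in K$. Hence $B/K$ acts faithfully on the range of each shift edge. By (ii) and (FR), the composition above is injective. Thus $L=\langle K\rangle$.

Conversely, let $K$ be invariant. Compression to $\ell^2(\{\emptyset\}\times W)$ is the identity on $B$. For $b\in K$, the compression of $[\mu,U,\nu]\,b\,[\mu',U',\nu']$ vanishes unless $\mu=\nu'=\emptyset$ and $\nu=\mu'$. In that case the product lies in $K$, by repeated use of $\psi_k(a)^\ast K\psi_k(a')\subset K$. Hence $\langle K\rangle\cap B=K$, and $K\mapsto\langle K\rangle$ is an order isomorphism.

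\smallskip

{\it Step 5: The map $\kappa$.} Clearly $\langle\kappa(K)\rangle\subset\kappa(\langle K\rangle)$. Each member of $\cR$ is a finite disjoint union of sets
$$D=Z(\mu,A)\setminus\bigcup_{i=1}^n Z(\mu\xi_i,A_i)$$
with non-empty words $\xi_i$. So $\kappa(\langle K\rangle)$ is generated by the projections $1_D$ of this form which lie in $\langle K\rangle$. Given such a $D$, choose a shift edge $j$ with which no $\xi_i$ begins. Then $Z(\mu j,h_j^{-1}(A))\subset D$. Now $1_{Z(\nu,A')}$ is always equivalent to $1_{A'}$ via $[\nu,A',\emptyset]$. Hence $\varphi_j(1_A)\in K$, and so $1_A\in\kappa(K)$. As $D\subset Z(\mu,A)$, we get $1_D\in\langle\kappa(K)\rangle$. \hfill\qedsymbol

\section{The groupoid $H$}\label{groupoidH}

From now on $(X,e)$ is an admissible pair with $X\neq\emptyset$, and $(O_i)$ is a countable basis of $X$. We construct the groupoid to which Lemma \ref{glue} will be applied, after stabilization.

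\medskip

Choose covers $\pi:P\to X$ and $\pi_0:P_0\to Q$ as in Lemma \ref{cover}, with $P_0$ zero-dimensional. Fix a countable basis of $P$. For $N$ in this basis put $P_N=\pi^{-1}(\up\pi(N))$. As $\pi$ factors through a zero-dimensional space, (C2) gives a continuous map
$$\sigma_N:P_N\longrightarrow N\quad\mbox{with}\quad\pi\circ\sigma_N\leq\pi .$$

The first ingredient is a tower of finite actions of the free group $\Lambda$. Given finite $\Lambda$-sets $\Sigma_1,\Sigma_2,\ldots$, put $\Omega_n=\Sigma_1\times\cdots\times\Sigma_n$ and $\Omega=\prod_j\Sigma_j$. With normalized counting measures we have $\ell^2(\Omega_n)=\cH_0\oplus\cdots\oplus\cH_n$. Here $\cH_0$ consists of the constants and $\cH_j=\ell^2(\Omega_{j-1})\otimes\ell^2_0(\Sigma_j)$, where $\ell^2_0$ denotes the functions with sum zero.

A \emph{polynomial} of depth $m$ is a finite sum $a=\sum_gf_gu_g$ with functions $f_g$ on $\Omega_m$. It acts on $\cH_j$ for $j>m$. Let $\|a\|_r$ be its norm in $C(\Omega)\rtimes_r\Lambda$. Let $\Delta$ be the average of the two generators and their inverses. By Kesten's formula, $\|\Delta\|_r=\sqrt3/2<9/10$.

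\begin{prop}\label{tower}
The $\Sigma_j$ can be chosen, with $|\Sigma_j|\geq2$, such that the following holds.\\
(a) Each $g\neq1$ acts without fixed points on some $\Sigma_j$.\\
(b) $\|\Delta|_{\cH_j}\|\leq9/10$ for all $j\geq1$.\\
(c) $\limsup_j\|a|_{\cH_j}\|\leq\|a\|_r$ for each polynomial $a$.
\end{prop}
{\it Proof.} List the elements $g_1,g_2,\ldots$ of $\Lambda\setminus\{1\}$, and suppose that $\Omega_{j-1}$ is given. By (BC) and (N) there is a sequence of finite $\Lambda$-sets $\Sigma$, without fixed points of $g_j$, along which the norm of each element of $\CC\Lambda$ on $\ell^2_0(\Sigma)$ tends to its reduced norm. This convergence extends to matrix coefficients, as injective $\ast$-homomorphisms are completely isometric. So for $a$ of depth less than $j$, the norm of $a$ on $\ell^2(\Omega_{j-1})\otimes\ell^2_0(\Sigma)$ tends to its norm on $\ell^2(\Omega_{j-1}\times\Lambda)$, which is $\|a\|_r$.

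Enumerate the polynomials of each depth with values in ${\mathbb Q}+i{\mathbb Q}$. Choose $\Sigma_j$ such that (b) holds and $\|a|_{\cH_j}\|\leq\|a\|_r+1/j$ for the first $j$ of these polynomials of each depth less than $j$. Then (c) follows by approximation. \hfill\qedsymbol

\medskip

The action on $\Omega$ is free by (a), and the action on $\Omega_n$ is transitive by (b). Let $\beta$ be the uniform product measure on $\Omega$. It has no atoms. Let $\widehat\Omega=\Omega\cup\bigcup_{n\geq1}\Omega_n$ be the compact zero-dimensional space of finite and infinite words, in which finite words are isolated. Each $g\neq1$ fixes only finitely many points of $\widehat\Omega$, and these are isolated.

The second ingredient makes $P\times\widehat\Omega$ totally disconnected. Call $A\subset P\times\widehat\Omega$ \emph{tame} if it is relatively compact and its boundary meets each set $\{p\}\times\Omega$ in a finite set. Tame sets form a $\Lambda$-invariant ring. If $A$ and $A'$ are tame and $\overline{A'}\subset P_N\times\widehat\Omega$, then
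\begin{equation}\label{pullback}
A'\cap(\sigma_N\times\id)^{-1}(A)
\end{equation}
is tame. The tame open sets form a basis. Indeed, take a metric on $P$ and a continuous injection $\theta:\widehat\Omega\to[1,2]$, and consider the sets $\{(p,\omega):\omega\in C,\ {\rm dist}(p,p_0)<r\theta(\omega)\}$ with $C$ clopen and $r>0$ small.

Fix a countable $\Lambda$-invariant ring $\cA$ of tame sets which contains a basis and is closed under the operations \eqref{pullback}. Let $T$ be its space of ultrafilters. It is a locally compact, zero-dimensional $\Lambda$-space with compact open sets $\widehat A=\{t:A\in t\}$. Each $t\in T$ converges to a point $(p(t),\omega(t))$, and this defines a continuous, proper, equivariant surjection $T\to P\times\widehat\Omega$. The set $\widehat A$ contains all points over the interior of $A$ and no point over its exterior.

An element of $\Lambda$ which fixes an isolated word $\omega$ fixes each subset of $P\times\{\omega\}$. So $t$ and $\omega(t)$ have the same stabilizer. If $p(t)\in P_N$, choose $A'\in t$ as in \eqref{pullback}, and let $\widetilde\sigma_N(t)$ be the ultrafilter of all $A$ for which \eqref{pullback} belongs to $t$. Then $\widetilde\sigma_N$ is continuous and equivariant, and it covers $\sigma_N\times\id$. Put $T_\infty=\{t:\omega(t)\in\Omega\}$.

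The third ingredient is a sequence of points $x_n\in Q$. Each index $n$ will be declared \emph{finite} or \emph{free}, and we put
$$T_n=\left\{\begin{array}{ll}
\{t:\omega(t)\in\Omega_n,\ \pi(p(t))\leq x_n\}&\mbox{if $n$ is finite,}\\[1mm]
\{t:\omega(t)\in\Omega,\ e\pi(p(t))\leq x_n\}&\mbox{if $n$ is free.}
\end{array}\right.$$
These sets are closed, and they are preserved by $\Lambda$ and by the maps $\widetilde\sigma_N$.

\begin{prop}\label{layers}
These data and compact open neighbourhoods $Q_n$ of $x_n$ in $Q$ can be chosen such that the following holds.\\
(a) For each $i$ and all sufficiently large $n$, $x_n\in O_i$ implies $Q_n\subset O_i$.\\
(b) If $N\subset P$ is open and $x\in Q\cap\up\pi(N)$, then infinitely many finite indices $n$ satisfy $x\in Q_n$ and $p(T_n)\cap N\neq\emptyset$.\\
(c) If $N\subset T_\infty$ is open and $t\in N$, then infinitely many free indices $n$ satisfy $e\pi(p(t))\in Q_n$ and $T_n\cap N\neq\emptyset$.
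\end{prop}
{\it Proof.} Consider two kinds of pairs $(N,L)$. In the first kind, $N$ is a basic open subset of $P$, and $L$ is a compact open subset of $Q$ contained in $\up\pi(N)$. In the second kind, $N$ is a compact open subset of $T_\infty$, and $L=e\pi(p(N))$. There are countably many pairs. List them so that each occurs infinitely often.

For the $j$-th pair, cover $L$ by finitely many compact open sets $Q'\subset Q$ with marked points $x'\in L\cap Q'$, such that $Q'\subset O_i$ whenever $x'\in O_i$ and $i\leq j$. Number all resulting $(x',Q')$ consecutively. Call an index finite or free according as its pair is of the first or second kind. Then (a) is clear. Statements (b) and (c) hold because the $Q_n$ cover $L$ and $x_n\in L$. \hfill\qedsymbol

\medskip

By (C1), (C2) and compactness, there is a compact open $C_n\subset\pi_0^{-1}(Q_n)$ such that each point of $Q_n$ lies above a point of $\pi_0(C_n)$. Let $\widehat C$ be the one-point compactification of the disjoint union of the $C_n$. Define
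$$W=\bigcup_n\,(T_n\times C_n)\ \cup\ (T_\infty\times\{\infty\}).$$
This is a closed subset of $T\times\widehat C$. We call $T_n\times C_n$ the $n$-th \emph{layer}. We regard $p$ and $\omega$ as maps on $W$, and note that $p:W\to P$ is proper.

The group $\Lambda$ acts on $W$ through $T$, and all fixed point sets are open. So the groupoid of germs $H$ of this action is principal. In particular it is Hausdorff, and thus ample. Define a $\Lambda$-invariant map $\tau:W\to Q$ by
$$\tau(t,z)=\pi_0(z)\quad\mbox{for }z\in C_n,\qquad\tau(t,\infty)=e\pi(p(t)).$$

\begin{prop}
The map $\tau$ is continuous.
\end{prop}
{\it Proof.} Only the points $(t,\infty)$ need attention. Let $\tau(t,\infty)\in O_i$. If $w$ is close to $(t,\infty)$, then $e\pi(p(w))\in O_i$. If moreover $w$ lies in the $n$-th layer, then $n$ is large, and $e\pi(p(w))\leq x_n$ for either kind of index. So $x_n\in O_i$, and $\tau(w)\in Q_n\subset O_i$ by Proposition \ref{layers} (a). \hfill\qedsymbol

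\section{The ideals of $\Cred(H)$}\label{idealsH}

In this section we show that the ideals of $B=\Cred(H)$ are separated by the regular representations together with one further representation for each $p\in P$.

\medskip

Let $T^p$ be the compact invariant set of all $(t,\infty)\in W$ with $p(t)=p$. The reduction of $H$ to $T^p$ is the transformation groupoid of a free action of $\Lambda$, and $\tau=e\pi(p)$ on $T^p$. For all but countably many $\omega\in\Omega$, the point $(p,\omega)$ is on the boundary of no $A\in\cA$. Then exactly one point of $T^p$ lies over it. So $\beta$ lifts to an invariant measure on $T^p$.

Let $\rho_p$ be the resulting representation of $C_c(H)$ on $L^2(\Omega,\beta)$, in which functions act by multiplication and $\Lambda$ by translation. The constant function $1$ is cyclic. Put $\chi_p(b)=\langle\rho_p(b)1,1\rangle$. If $w$ lies in a layer with finite index $n$, then $\omega$ identifies its orbit with $\Omega_n$. Let $\chi_w$ be the state given by $\lambda_w$ and the constant unit vector.

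\begin{prop}\label{limit}
Each $\rho_p$ extends to $B$, and $p\mapsto\chi_p(b)$ is continuous for $b\in B$. If the points $w_j$ lie in layers with finite indices $n_j\to\infty$ and $p(w_j)\to p$, then $\chi_{w_j}(b)\to\chi_p(b)$.
\end{prop}
{\it Proof.} We first prove both limit statements for $b\in C_c(H)$. As $\Lambda$ fixes the constant vectors, it suffices to treat functions on $W$. By approximation, it suffices to treat $1_{\widehat A}$ with $A\in\cA$. Now $\chi_{w_j}(1_{\widehat A})$ lies between the measures of the interior and of the closure of $A$, for the uniform measure on $\{p(w_j)\}\times\Omega_{n_j}$. These measures converge weakly to $\delta_p\times\beta$, for which $\partial A$ is a null set. This gives the convergence. The same argument for $\delta_{p_j}\times\beta$ gives continuity in $p$.

As $Q$ is dense, it meets $\up\pi(N)$ for each open neighbourhood $N$ of $p$. By Proposition \ref{layers} (b), a sequence $(w_j)$ as above exists for every $p$. So $\chi_p$ extends to a state of $B$, whose cyclic representation extends $\rho_p$. The limit statements then extend to $B$. \hfill\qedsymbol

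\medskip

Let $q$ be the multiplier of $B$ obtained by applying to $\Delta$ a continuous function which is $0$ on $[-1,9/10]$ and $1$ at $1$. By Proposition \ref{tower} (b), $\lambda_w(q)$ is the projection onto the constants if $w$ lies in a layer with finite index. For all other $w$ the orbit is free and $\lambda_w(q)=0$. So $q$ is a projection. Moreover, $\rho_p(q)1=1$.

\begin{lemma}\label{separate}
Every ideal of $B$ is an intersection of kernels of representations $\lambda_w$, $w\in W$, and $\rho_p$, $p\in P$.
\end{lemma}
{\it Proof.} It suffices to treat the kernel of an irreducible representation $\rho$. For a principal, inner exact groupoid, each ideal is an intersection of kernels of regular representations, by Lemma \ref{support}. This applies to free actions of $\Lambda$, and thus to the $T^p$ and to the layers with free index. It also applies to a layer with finite index, where $H$ is the product of a space with the full relation on $\Omega_n$.

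The algebra $C_0(P\times\widehat C)$ maps into the centre of $B$. So it acts under $\rho$ by evaluation at a point $(p,z)$. If $z\neq\infty$, then $\rho$ factors through the algebra of one layer, and we are done. Let $z=\infty$. Multiplying by central cut-off functions, we obtain for each multiplier $b$
\begin{equation}\label{local}
\|\rho(b)\|\leq\limsup\|\lambda_w(b)\|,
\end{equation}
where the image of $w$ in $P\times\widehat C$ tends to $(p,\infty)$ and is allowed to equal it. In particular, $\rho$ comes from a covariant representation of $(C(T^p),\Lambda)$.

\smallskip

{\it Case 1: $\rho(q)\neq0$.} By Proposition \ref{limit} and \eqref{local}, $\rho(qbq)=\chi_p(b)\rho(q)$ for $b\in B$. So $\chi_p$ is a vector state of $\rho$, and $\rho$ is equivalent to $\rho_p$.

\smallskip

{\it Case 2: $\rho(q)=0$.} We show that $\rho$ factors through $C(T^p)\rtimes_r\Lambda$. For $c\in\Omega_k$, let $1_c$ be the indicator function of the set of $w$ for which $\omega(w)$ begins with $c$. Put $q_k=|\Omega_k|\sum_{c\in\Omega_k}1_c\,q\,1_c$. Then $\rho(q_k)=0$. On an orbit $\Omega_n$ with $n\geq k$, the element $q_k$ is the projection onto $\cH_0\oplus\cdots\oplus\cH_k$. A polynomial $a$ of depth at most $k$ defines a multiplier via $\omega$, and \eqref{local} gives
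$$\|\rho(a)\|=\|\rho(a(1-q_k))\|\leq\max\Big\{\|a\|_r,\ \sup_{j>k}\|a|_{\cH_j}\|\Big\}.$$
Letting $k\to\infty$, we infer $\|\rho(a)\|\leq\|a\|_r$ from Proposition \ref{tower} (c).

Consider the spectral measure of $\rho$ on $C(\Omega)\subset C(T^p)$. Suppose first that it has an atom. The corresponding subspace is invariant under $C(T^p)$. Its translates are mutually orthogonal, as $\Lambda$ acts freely on $\Omega$. They span the whole space by irreducibility. So $\rho$ is a regular covariant representation, as required.

Suppose now that there are no atoms. Let $b$ be a finite linear combination of elements $1_{\widehat A}u_g$ with $A\in\cA$. Only finitely many $\omega\in\Omega$ have $(p,\omega)$ on the boundary of one of these sets $A$. Let $C\subset\Omega$ be clopen and avoid these points. On $T^p$, the element $1_Cb$ agrees with a polynomial $a$. As $T^p\to\Omega$ is onto, $\|a\|_r$ is also the norm of $a$ in $C(T^p)\rtimes_r\Lambda$. Therefore
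$$\|\rho(1_C)\rho(b)\|\leq\|a\|_r\leq\|b\|_{C(T^p)\rtimes_r\Lambda}.$$
As $C$ increases, $\rho(1_C)$ tends strongly to $1$. This finishes the proof. \hfill\qedsymbol

\medskip

For an open set $O\subset X$ define
$$K_O=\bigcap_{\tau(w)\notin O}\ker\lambda_w\ \cap\bigcap_{\pi(p)\notin O}\ker\rho_p .$$

\begin{prop}\label{KO}
(a) $\lambda_w(K_O)\neq0$ if and only if $\tau(w)\in O$, and $\rho_p(K_O)\neq0$ if and only if $\pi(p)\in O$.\\
(b) $K_O\subset K_{O'}$ if and only if $O\subset O'$.\\
(c) $\kappa(K_O)=K_{e^{-1}(O)}$.
\end{prop}
{\it Proof.} (a) If $\pi(p)\notin O$, then $e\pi(p)\notin O$, and so $T^p$ misses $\tau^{-1}(O)$. Hence $C_0(\tau^{-1}(O))\subset K_O$. This gives the first statement.

Let $\pi(p)\in O_i\subset O$. Choose $n_0$ such that Proposition \ref{layers} (a) holds for $n\geq n_0$. Choose $f\in C_c(\pi^{-1}(O_i))$ with $f(p)=1$. Let $\widetilde f\in C_c(W)$ vanish on the layers $n<n_0$ and equal $f(p(w))$ elsewhere, and put $b=\widetilde fq$. Then $\rho_p(b)\neq0$, while $\rho_{p'}(b)=0$ for $\pi(p')\notin O$. If $\lambda_w(b)\neq0$, then $w$ lies in a layer with finite index $n\geq n_0$, and $x_n\geq\pi(p(w))\in O_i$. So $\tau(w)\in Q_n\subset O$. Thus $b\in K_O$.

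(b) By (a), $K_O\subset K_{O'}$ implies $\pi^{-1}(O)\subset\pi^{-1}(O')$. By (C1), this implies $O\subset O'$. The converse is clear.

(c) By (a) and Lemma \ref{support}, $\kappa(K_O)=I(\tau^{-1}(O))$. This ideal is annihilated by $\lambda_w$ exactly when $\tau(w)=e\tau(w)\notin O$, and by $\rho_p$ exactly when $e\pi(p)\notin O$. Now apply Lemma \ref{separate}. \hfill\qedsymbol

\section{Invariant ideals}\label{invariant}

It remains to find edges for which the $K_O$ are the only invariant ideals. To make room we replace $H$ by its product with the full relation on $\NN$. The unit space becomes $W\times\NN$ and the algebra becomes $B\otimes\cK$, with $\cK$ the compact operators. We identify the ideals and representations of $B\otimes\cK$ with those of $B$. This does not affect $\kappa$.

\medskip

There is one \emph{edge of the first kind} for each basic open set $N\subset P$. For $w=(t,z)$ with $p(w)\in P_N$ put $w'=(\widetilde\sigma_N(t),z)$, and let $h(w,i)=(w',i)$. The arrow from $(w',i)$ to $(gw',j)$ moves $(w,i)$ to $(gw,j)$. This is well defined, as $w$ and $w'$ have the same stabilizer. Let $\varphi$ and $M$ belong to this edge. Identifying the orbits of $w$ and $w'$, we have for $a\in M$
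\begin{equation}\label{first}
\lambda_w(\varphi(b)a)=\lambda_{w'}(b)\lambda_w(a),\qquad\rho_p(\varphi(b)a)=\rho_{\sigma_N(p)}(b)\rho_p(a),
\end{equation}
whenever $p(w)$, respectively $p$, lies in $P_N$. The second formula holds because $\widetilde\sigma_N$ preserves $\omega$ and the fibres of $T^p$ and $T^{\sigma_N(p)}$ over almost every $\omega$ are single points. For $p\in P_N$, the operators $\rho_p(M)$ act non-degenerately. Outside $P_N$, both $\lambda_w$ and $\rho_p$ vanish on $M$.

There is one \emph{edge of the second kind} for each $n$, each $t$ in a fixed countable dense subset of $T_n$, and each compact open $C\subset C_n$. Let $V=\tau^{-1}(\up\pi_0(C))$. By (C2), $V$ is open and there is a continuous $h_0:V\to C$ with $\pi_0\circ h_0\leq\tau$. Let $(t_i,m_i)_{i\in\NN}$ enumerate $\Lambda t\times\NN$ without repetition. On $V\times\NN$ put
$$h(w,i)=((t_i,h_0(w)),m_i).$$
The arrow from $h(w,i)$ to $h(w,j)$ moves $(w,i)$ to $(w,j)$.

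\begin{lemma}\label{character}
The invariant ideals for this countable family of edges are exactly the $K_O$ with $O\subset X$ open.
\end{lemma}
{\it Proof.} Every edge satisfies $\tau\circ h\leq\tau$, and we have $\pi\circ\sigma_N\leq\pi$. By \eqref{first}, $K_O$ is invariant under the edges of the first kind. Consider an edge of the second kind, $b\in K_O$ and a compact open $A\subset V$. The element $\varphi(b)1_{A\times\{j\}}$ of $B\otimes\cK$ preserves each space $\ell^2(\{w\}\times\NN)$. So its matrix entries lie in $C_0(W)$. They vanish outside $\tau^{-1}(O)$, since $\varphi$ acts on this space as the regular representation at $h(w,j)$. Thus the element lies in $K_O$, and $K_O$ is invariant.

Conversely, let $K$ be invariant. Put
$$F=\{w:\lambda_w(K)=0\},\qquad R=\{p:\rho_p(K)=0\}=\{p:\chi_p(K)=0\}.$$
By Lemma \ref{support}, $F$ is the complement of $U(K)$. By Proposition \ref{limit}, $R$ is closed. Let $Y$ and $Y'$ be the closures of $\pi(R)$ and $\tau(F)$ in $X$.

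\smallskip

(1) $R=\pi^{-1}(Y)$. Let $\pi(p)\in Y$ and let $N$ be a basic neighbourhood of $p$. The open set $\up\pi(N)$ contains $\pi(p')$ for some $p'\in R$. By invariance and \eqref{first}, $\sigma_N(p')\in R\cap N$. As $R$ is closed, $p\in R$.

\smallskip

(2) $F=\tau^{-1}(Y')$. First let $(t',z)\in T_n\times C_n$ with $\pi_0(z)\in Y'$. Take $t$ near $t'$ in the chosen dense set, and a small compact open $C\ni z$. The set $\up\pi_0(C)$ is open in $Q$, so it contains $\tau(w)$ for some $w\in F$. By \eqref{forward}, applied to the corresponding edge of the second kind, $(t,h_0(w))\in F$. As $F$ is closed, $(t',z)\in F$.

Now let $x=\tau(t,\infty)\in Y'$. By Proposition \ref{layers} (c) and the choice of the $C_n$, the point $(t,\infty)$ is a limit of points $w_j$ in layers, with $\tau(w_j)\leq x$. These belong to $F$ by the first case. So $(t,\infty)\in F$.

\smallskip

(3) $Y\cap Q=Y'\cap Q$. If $T^p\subset U(K)$, then $K$ contains a function equal to $1$ on $T^p$, and $p\notin R$. So $T^p$ meets $F$ for $p\in R$, which means $e\pi(p)\in\tau(F)$. By continuity, $Y\cap Q\subset e(Y)\subset Y'$.

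Let $x\in Y'\cap Q$ and let $O\ni x$ be open. By (C1) there is $p$ with $\pi(p)\in O$ and $\pi(p)\leq x$. Proposition \ref{layers} (b) gives points $w_j$ in layers with finite indices $n_j\to\infty$, such that $p(w_j)\to p$ and $\tau(w_j)\leq x$. By (2), $w_j\in F$. By Proposition \ref{limit}, $p\in R$. So $O$ meets $\pi(R)$, and $x\in Y$.

\smallskip

As $\tau$ takes values in $Q$, we have $F=\tau^{-1}(Y)$ and $R=\pi^{-1}(Y)$. By Lemma \ref{separate}, $K=K_{X\setminus Y}$. \hfill\qedsymbol

\medskip

We can now prove the converse of Theorem \ref{necessary}.

\begin{theorem}\label{main}
For a non-empty topological space $X$ and a continuous map $e:X\to X$ the following are equivalent.\\
(i) $(X,e)$ is admissible.\\
(ii) $(X,e)$ is isomorphic to the pair associated to a countable inverse semigroup $\Gamma$ which satisfies (LC) and for which $\Gm$ is essentially principal.\\
(iii) The same holds with $\Gm$ principal.
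\end{theorem}
{\it Proof.} The implication (iii) $\Longrightarrow$ (ii) is clear. The implication (ii) $\Longrightarrow$ (i) follows from Proposition \ref{conditionA} and Theorem \ref{necessary}.

Assume (i), and apply Lemma \ref{glue} to the edges of this section. By Lemma \ref{character} and Proposition \ref{KO}, we obtain an isomorphism from the lattice of open subsets of $X$ onto the ideal lattice of $\Cred(\Gm)$ which carries $e^{-1}$ to $\kappa$. By (S1), it comes from a homeomorphism between $X$ and $\Prim(\Cred(\Gm))$ which intertwines the two retractions. \hfill\qedsymbol

\section{Application to the map $J$}\label{applications}

By Theorem \ref{main}, questions on the possible behaviour of $J$ become questions of general topology. For example, a finite $T_0$-space is just a finite ordered set. There, $e$ is admissible if and only if it is monotone and idempotent, satisfies $e(x)\leq x$, and fixes the maximal elements. This lists all cases in which $\Cred(\Gm)$ has finitely many ideals. We give two further consequences.

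\begin{coro}\label{three}
Let $A$ be a separable $C^\ast$-algebra. There is a countable $\Gamma$ satisfying (LC), with $\Gm$ principal, such that $\Igamma$ has three elements and the non-zero proper ideals of $\Cred(\Gm)$ form a lattice isomorphic to the lattice of all ideals of $A$.
\end{coro}
{\it Proof.} Let $X=\{x_0\}\cup\Prim(A)\cup\{x_1\}$. Its open sets are $\emptyset$, $X$ and the sets $O\cup\{x_1\}$ with $O$ open in $\Prim(A)$. This is a Dini space in which $x_1$ is dense. Let $e$ fix $x_1$ and map all other points to $x_0$. Then $(X,e)$ is admissible and $Q$ has three open sets. \hfill\qedsymbol

\medskip

For $A=\CC$ we obtain three order ideals and exactly four ideals. In particular, Theorem 4 (a) of \cite{Len} does not hold as stated. The next corollary shows for which lattices it does hold. The lattice with two elements gives the simplicity criterion of \cite{Len}.

\begin{coro}\label{boolean}
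Let $\mathcal L$ be the lattice of open sets of a non-empty Dini space $Q$ with a basis of compact open sets. The following are equivalent.\\
(i) $J$ is onto for every countable $\Gamma$ with (LC), (A) and $\Igamma\cong\mathcal L$.\\
(ii) $\mathcal L$ is Boolean, that is, $Q$ is discrete.
\end{coro}
{\it Proof.} (ii) $\Longrightarrow$ (i). Let $(X,e)$ be admissible with $e(X)$ discrete, and let $x=e(y)$. The set $e^{-1}(x)$ is an open neighbourhood of $y$ which meets the dense set $e(X)$ only in $x$. So each neighbourhood of $y$ contains $x$. Thus $y\leq x\leq y$, and $e=\id$.

(i) $\Longrightarrow$ (ii). Suppose that some open subset of $Q$ is not closed. Its boundary $F$ is non-empty, closed and nowhere dense. Give $\{0,1\}$ the topology in which $\{1\}$ is the only non-trivial open set, so that $f=1_{Q\setminus F}$ is continuous. The space $X=\{(x,i):i\geq f(x)\}$ is a retract of $Q\times\{0,1\}$, and hence a Dini space. Put $e(x,i)=(x,f(x))$. The image of $e$ is homeomorphic to $Q$, and it contains the dense set $(Q\setminus F)\times\{1\}$. So $(X,e)$ is admissible, and $e\neq\id$. By Theorem \ref{main}, (i) fails. \hfill\qedsymbol

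\begin{remark}{\rm The proof of Theorem \ref{necessary} uses only that the groupoid is ample and essentially principal. So Theorem \ref{main} also describes all possible ideal lattices, together with their sublattices of ideals $I(U)$, for this class of groupoids. We do not treat uncountable semigroups or non-Hausdorff groupoids.}
\end{remark}

\end{document}
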